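\documentclass[11pt,letterpaper]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage[text={6.5in, 8.5in}, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lbmo}{\widetilde{bmo}_{\frac{1}{|\log r|}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tom}{\tilde\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[An instantaneous $L\log L$ estimate]{An instantaneous $L\log L$ estimate on the vorticity in the 3D NSE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the vorticity of every Leray solution of the 3D Navier--Stokes equations, minus its linear part, is bounded in the Besov space $\dot B^0_{1,1}$ uniformly in time. As a consequence, the local $L\log L$ norm of the vorticity at any time, regular or singular, is controlled by the data and by the oscillation of the vorticity direction \emph{at that time alone}. The geometric condition includes the weighted $bmo$ condition of Bradshaw and Gruji\'c. It also includes the supercritical spaces $W^{s,q}$ with $sq>2$, which admit topological defects. We show that the range $sq>2$ is optimal, and that for initial vorticity in $L\log L$ the geometric condition cannot be dropped.
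\end{abstract}

\maketitle

\section{Introduction}

We consider the three-dimensional Navier--Stokes equations (3D NSE) on $\R^3$, with unit viscosity and no force,
\[
 u_t+(u\cdot\nabla)u=-\nabla p+\Delta u,\qquad \dv u=0,\qquad u(\cdot,0)=u_0\in L^2 .
\]
The vorticity $\omega=\curl u$ solves
\[
 \omega_t+(u\cdot\nabla)\omega=(\omega\cdot\nabla)u+\Delta\omega ,
\]
and its direction is denoted by $\xi=\omega/|\omega|$.

Constantin \cite{Co} found that the $L^1$-norm of $\omega$ obeys an \emph{a priori} bound with the scaling of the energy (see also \cite{Li}). Bradshaw and Gruji\'c \cite{BG} gained a logarithm under a geometric hypothesis. They proved that if $\omega_0\in L^1\cap L^2$, and the localized direction stays bounded in the weighted space $\lbmo$ up to the first possible blow-up time, then $\omega$ stays locally bounded in $L\log L$ up to that time. Do, Farhat, Gruji\'c and Xu \cite{DFGX} obtained versions with iterated logarithms, for blow-up profiles of algebraic type. Both arguments integrate the vortex-stretching term in time, so they need the hypothesis throughout the history of the flow. Both also need the mean oscillation of $\xi$ to vanish uniformly at small scales, and this fails even for a smooth flow whose vorticity has a nondegenerate zero.

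In this note we remove these two restrictions. The main step is an estimate with no geometric hypothesis: every Leray solution satisfies
\begin{equation}\label{intro}
 \sup_{t>0}\,\|\omega(t)-e^{t\Delta}\omega_0\|_{\dot B^0_{1,1}}\le C\|u_0\|_2^2 .
\end{equation}
The space $\dot B^0_{1,1}$ is strictly smaller than the Hardy space $\mathcal H^1$. By a theorem of Stein \cite{St}, a function in $\mathcal H^1$ is locally in $L\log L$ wherever it is positive. Thus, in view of \eqref{intro}, the $L\log L$ norm can become large only through cancellations in $\omega$, and cancellations can be excluded one time at a time.

This leads to Theorem \ref{main}, which bounds the local $L\log L$ norm at time $t$ linearly by an oscillation functional of $\xi(\cdot,t)$. It holds for all weak solutions in the energy class, at and beyond singular times, and $\omega_0$ need only be locally in $L\log L$. The functional is dominated by the norm used in \cite{BG}. It is also dominated by the $W^{s,q}$-norm whenever $sq>2$, whereas control of all mean oscillations would require $sq\ge3$. For instance, $\nabla\xi(\cdot,t)\in L^{2+\eps}$ suffices, and $\xi$ may have defects of unit size on a set of any box dimension less than one. Theorem \ref{sharp} shows that $\nabla \xi\in L^2$ does not suffice for such a bound, and that without a geometric hypothesis a Leray solution can lose the $L\log L$ bound instantly.

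Conditions on $\xi$ that hold on a time interval and are at least scale-invariant can yield regularity. See \cite{CF}, the cone criterion of Lei, Ren and Tian \cite{LRT}, and Gruji\'c's recent study \cite{Gr} of $\lbmo$ for critical point singularities. Our hypothesis is far weaker, and we draw no conclusion about regularity from it.

Besides the $L^1$ bound, the closest predecessors of \eqref{intro} known to us are Herbst's estimate \cite{He} on fewer than one derivative of $u-e^{t\Delta}u_0$ in $L^1$, and Yang's weak-type estimates at a fixed time \cite{Ya}. Our proof follows the trajectories of a mollified velocity. This device is due to Vasseur \cite{Va} and was developed in \cite{CV,VY,Ya}; the advantage of using the vorticity equation together with a subquadratic power of $\nabla u$ is explained by Vasseur and Yang \cite{VY}. At each frequency we divide the trajectories into two classes. On those where a weak norm of the vorticity stays bounded, the nonlinearity is subquadratic and can be summed over the frequencies. The others fill so little volume that the kinetic energy controls their contribution. In passing from \eqref{intro} to $L\log L$, we borrow from \cite{BG} the use of the Coifman--Rochberg estimate.

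\section{Tools from harmonic analysis}

We write $\jb y=(1+|y|^2)^{1/2}$. Fix smooth radial functions $\chi$ and $\eta$ on $\R^3$, with $\one_{B(0,1)}\le\chi\le\one_{B(0,2)}$, and with $\eta\ge0$ supported in $B(0,\frac12)$ and of integral one.

\medskip
\texttt{Littlewood--Paley decomposition}

For $j\in\mathbb Z$ let $S_j=\chi(2^{-j}D)$ and $P_j=S_j-S_{j-1}$. For $f=\sum_jP_jf$ set
\[
 \|f\|_{\dot B^0_{1,1}}=\sum_{j\in\mathbb Z}\|P_jf\|_1 .
\]
One has $\dot B^0_{1,1}\subset\mathcal H^1\subset L^1$; see \cite{FJW}. Let $\Gamma_t$ be the kernel of $P_0e^{t\Delta}$, and put $c_0=2^{-8}$. Every Schwartz seminorm of $\Gamma_t$ is $O(e^{-c_0t})$. If $f$ is divergence-free, then $\|P_j\curl f\|_r$ is comparable to $2^j\|P_jf\|_r$ for $1\le r\le\infty$.

Let $\kappa=\Delta\eta$ and $\kappa_j=8^j\kappa(2^j\cdot)$. The Fourier transform $-|k|^2\int\eta(y)\cos(k\cdot y)\,dy$ of $\kappa$ does not vanish for $0<|k|\le3$. Dividing by it, we can write
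\begin{equation}\label{factor}
 P_jf=\kappa_j*\tilde P_jf,\qquad \|\tilde P_jf\|_r\le C\|P_jf\|_r\quad(1\le r\le\infty).
\end{equation}

\medskip
\texttt{Mean oscillations}

Let $I(x,r)$ be the cube with center $x$ and side $r$. Let $f_I$ be the mean of $f$ over a cube $I$, and let $\Omega(f,I)$ be the mean of $|f-f_I|$ over $I$. The norm used in \cite{BG} is
\[
 \|f\|_{\lbmo}=\|f\|_1+\sup_{x\in\R^3,\ 0<r<1/2}|\log r|\,\Omega(f,I(x,r)).
\]
We allow the weighted oscillation to exceed a given level, as long as the excess is square summable. With $\Omega_jf(x)=\Omega(f,I(x,2^{-j}))$, define
\begin{equation}\label{functional}
 [f]=\inf_{K\ge0}\biggl\{K+\Bigl(\sum_{j\ge2}4^j\int_{\R^3}\bigl(j\,\Omega_jf(x)-K\bigr)_+^2\,dx\Bigr)^{1/2}\biggr\}.
\end{equation}

\begin{lemma}\label{embed}
We have $[f]\le C\|f\|_{\lbmo}$. If $0<s\le1$, $q<\infty$ and $sq>2$, then $[f]\le C(s,q)\|f\|_{W^{s,q}}$.
\end{lemma}

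\begin{proof}
For the first bound take $K=\sup_{j\ge2}j\|\Omega_jf\|_\infty$. For the second, note that $q>2$, so that $(a-K)_+^2\le K^{2-q}a^q$ for $a\ge0$. The choice $K^q=\sum_{j\ge2}4^jj^q\|\Omega_jf\|_q^q$ therefore gives $[f]\le2K$. Finally,
\[
 \|\Omega_jf\|_q\le C\sup_{|y|\le 2^{1-j}}\|f(\cdot+y)-f\|_q\le C2^{-js}\|f\|_{W^{s,q}},
\]
and $\sum_j j^q2^{(2-sq)j}$ converges.
\end{proof}

\medskip
\texttt{The logarithm of a maximal function}

Let $M$ be the Hardy--Littlewood maximal operator, and let $\mathcal Mf=(M\sqrt{|f|})^2$, as in \cite{IV,BG}. For $0\ne f\in L^1$ we have $\mathcal Mf\ge|f|$ a.e., and
\begin{equation}\label{CR}
 \|\mathcal Mf\|_1\le C\|f\|_1,\qquad \|\log\mathcal Mf\|_{BMO}\le C,
\end{equation}
with absolute constants. The first bound is the maximal theorem in $L^2$. The second is due to Coifman and Rochberg \cite{CR}.

\section{Setting and the results}

By a \emph{weak solution} on $[0,T)$, $0<T\le\infty$, we mean a distributional solution of the 3D NSE which is weakly continuous from $[0,T)$ to $L^2$ and satisfies
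\[
 E=\sup_{0\le t<T}\|u(t)\|_2^2+\int_0^T\|\nabla u\|_2^2\,dt<\infty .
\]
A \emph{Leray solution} also satisfies the energy inequality starting from $t=0$, so that $E\le\frac32\|u_0\|_2^2$.

Fix $R_0>0$, let $B=B(0,2R_0)$, and let $\psi\in C_c^\infty(B)$ satisfy $0\le\psi\le1$ and $\psi=1$ on $B(0,R_0)$. Put $w=\sqrt{1+|\omega|^2}$ and $w_0=w(\cdot,0)$. On the zero set of $\omega$, the field $\xi$ may be given any measurable values with $|\xi|\le1$.

\begin{theorem}\label{main}
Let $u$ be a weak solution on $[0,T)$ whose initial vorticity is a function on $B(0,4R_0)$, with
\[
 I_0=\int_{B(0,4R_0)}w_0\log w_0\,dx<\infty .
\]
There is a constant $C=C(E,I_0,R_0)$ such that, for every $t\in[0,T)$, the vorticity $\omega(t)$ is integrable on $B$ and
\begin{equation}\label{maineq}
 \int\psi(x)\,w(x,t)\log w(x,t)\,dx\le C\bigl(1+[\psi\xi(\cdot,t)]\bigr).
\end{equation}
More generally, for every measurable vector field $\zeta$ with $|\zeta|\le\one_B$,
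\begin{equation}\label{signed}
 \int(\zeta\cdot\omega(t))_+\log w(t)\,dx\le\int(\zeta\cdot\omega(t))_-\log w(t)\,dx+C\bigl(1+[\zeta]\bigr).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, fix $t\in[0,T)$. The integral $\int\psi\,w\log w\,dx$ at time $t$ is bounded by each of the following, with constants independent of $t$:
\begin{enumerate}
\item[(a)] $C\bigl(1+\|\psi\xi(t)\|_{\lbmo}\bigr)$;
\item[(b)] $C_{s,q}\bigl(1+\|\psi\xi(t)\|_{W^{s,q}}\bigr)$, if $0<s\le1$ and $2<sq<\infty$;
\item[(c)] $C_{\delta,\lambda,\psi}$, if $\xi(t)\cdot\mathbf e\ge\delta>0$ on $B\cap\{|\omega(t)|>\lambda\}$ for some unit vector $\mathbf e$.
\end{enumerate}
\end{corollary}

Parts (a) and (b) follow from Lemma \ref{embed}, and (c) follows from \eqref{signed} with $\zeta=\psi\mathbf e$. Taking the supremum over $t$ in (a) recovers the theorem of \cite{BG}.

\begin{remark}
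Suppose that $|\nabla\xi(x,t)|\le C/\operatorname{dist}(x,\Sigma)$ outside a compact set $\Sigma$ of upper box dimension $d<1$. Then (b) applies with $s=1$ and $2<q<3-d$. The simplest example is $\xi=x/|x|$, whose mean oscillation over $I(0,r)$ does not decay at all.
\end{remark}

Theorem \ref{main} rests on the following unconditional bound, proved in Section \ref{besovsec}.

\begin{theorem}\label{besov}
There is an absolute constant $C$ such that every weak solution satisfies
\[
 \|\omega(t)-e^{t\Delta}\omega_0\|_{\dot B^0_{1,1}}\le CE\qquad\text{for all }t\in[0,T).
\]
In particular, if $Y$ is $\dot B^0_{1,1}$ or $\mathcal H^1$ and $\omega_0\in Y$, then $\sup_t\|\omega(t)\|_Y\le C(\|\omega_0\|_Y+E)$.
\end{theorem}

Under mild technical assumptions, $\dot B^0_{1,1}$ is the smallest translation-invariant Banach space with the scaling of $L^1$ (see \cite{FJW}). In this sense Theorem \ref{besov} is the strongest form of Constantin's bound. The next result, proved in Section \ref{sharpsec}, shows that a geometric hypothesis is needed to go further.

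\begin{theorem}\label{sharp}
\textup{(i)} There is a divergence-free $u_0\in L^2$, with $\int_{\R^3}|\omega_0|\log(e+|\omega_0|)\,dx<\infty$, such that every Leray solution starting from $u_0$ satisfies
\[
 \limsup_{t\to0^+}\int\psi\,w\log w\,dx=\infty .
\]
\textup{(ii)} There are smooth Leray solutions $u^n$ on intervals $[0,t_n]$, whose vorticities do not vanish in $B$, for which $E$, $I_0$ and $\sup_{t\le t_n}\|\psi\xi^n(t)\|_{H^1}$ are bounded independently of $n$, while
\[
 \int\psi\,w^n(t_n)\log w^n(t_n)\,dx\to\infty .
\]
\end{theorem}

\begin{remark}
By the Gagliardo--Nirenberg inequality, the fields $\psi\xi^n$ in (ii) are bounded in $W^{s,q}$ whenever $0<s\le1\le q$ and $sq\le2$. So the range in Corollary \ref{cor}(b) is optimal, even if the hypothesis is imposed at all times. We do not claim that the logarithmic weight in (a) is optimal. Nor do we decide whether, for $\omega_0\in L^2$, the $L\log L$ norm stays finite up to the first blow-up time with no hypothesis on $\xi$. A counterexample to that statement would have to blow up.
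\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Constants in this proof may depend on $E$, $I_0$ and $R_0$. The case $t=0$ is trivial, so fix $t>0$ and write $\omega(t)=F+Z$ with $F=e^{t\Delta}\omega_0$. By Theorem \ref{besov}, and because $Z$ is the curl of $u(t)-e^{t\Delta}u_0\in L^2$,
\begin{equation}\label{two}
 \sum_j\|P_jZ\|_1+\sum_j4^{-j}\|P_jZ\|_2^2\le C .
\end{equation}

\texttt{the linear part}

Take $\chi_0\in C_c^\infty(B(0,4R_0))$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B(0,3R_0)$. Jensen's inequality bounds $e^{t\Delta}(\chi_0\omega_0)$ in $L\log L$. In $e^{t\Delta}((1-\chi_0)\curl u_0)$ we integrate by parts. The heat kernel and its gradient are $O(|x|^{-3})$ and $O(|x|^{-4})$ uniformly in $t$, so this term is bounded on $B$. Hence
\begin{equation}\label{linear}
 \int_B|F|\log(e+|F|)\,dx\le C .
\end{equation}
In particular, $f=|\omega(t)|\one_B$ satisfies $\|f\|_1\le C$. We may assume $f\ne0$.

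\texttt{the logarithm}

For $n\ge1$ let $g=\min(n,\log^+\mathcal Mf)$. By \eqref{CR}, $\|g\|_{BMO}+\|g\|_1\le C$. If $I$ is a cube of side $2^{-j}$ with $j\ge2$, Jensen's inequality gives
\begin{equation}\label{mean}
 0\le g_I\le\log\bigl(1+8^j\|\mathcal Mf\|_1\bigr)\le Cj .
\end{equation}
Where $f>0$, we have
\begin{equation}\label{replace}
 f\,|g-\min(n,\log w)|\le f+f\log\frac{\mathcal Mf}{f}\le f+\mathcal Mf .
\end{equation}
Moreover, $\int_B|F|g\,dx\le C$. This follows from \eqref{linear}, the inequality $ab\le a\log(1+a)+e^b$ for $a,b\ge0$, and $e^g\le1+\mathcal Mf$.

\texttt{the nonlinear part}

The kernel $\kappa_j$ has mean zero and is supported in $I(0,2^{-j})$. As in the proof of the $BMO$ multiplier theorem \cite{Ja}, write $\zeta g=\zeta(g-g_I)+g_I\zeta$ with $I=I(x,2^{-j})$. By \eqref{mean}, for $j\ge2$ and any $K\ge0$,
\[
 |\kappa_j*(\zeta g)(x)|\le C\bigl(1+j\,\Omega_j\zeta(x)\bigr)\le C\bigl(1+K+(j\,\Omega_j\zeta(x)-K)_+\bigr).
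\]
The series $Z=S_1Z+\sum_{j\ge2}P_jZ$ converges in $L^1$, and $\zeta g$ is bounded. Thus \eqref{factor} yields
\[
 \Bigl|\int Z\cdot\zeta g\,dx\Bigr|\le\|S_1Z\|_\infty\|g\|_1+C(1+K)\sum_{j\ge2}\|P_jZ\|_1+C\sum_{j\ge2}\|P_jZ\|_2\,\|(j\,\Omega_j\zeta-K)_+\|_2 .
\]
Apply the Cauchy--Schwarz inequality and \eqref{two}, and take the infimum over $K$. This bounds the left side by $C(1+[\zeta])$. Together with \eqref{replace} and the bound on $\int_B|F|g$, we obtain
\[
 \Bigl|\int\zeta\cdot\omega\,\min(n,\log w)\,dx\Bigr|\le C(1+[\zeta]),
\]
uniformly in $n$. Monotone convergence gives \eqref{signed}. To get \eqref{maineq}, take $\zeta=\psi\xi(t)$ and use $w\log w\le|\omega|\log w+|\omega|$.
\end{proof}

\begin{remark}
Let $\Lambda$ be concave, nondecreasing and $1$-Lipschitz on $[0,\infty)$, with $\Lambda(0)=0$. The same proof, with $\Lambda(g)$ in place of $g$, bounds $\int\psi\,w\,\Lambda(\log w)\,dx$ by the functional \eqref{functional} with the factor $j$ replaced by $\Lambda(j)$. Indeed, \eqref{mean} becomes $(\Lambda(g))_I\le C\Lambda(j)$. Iterated logarithms give the estimates of \cite{DFGX} at a single time, with no assumption on the blow-up profile.
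\end{remark}

\section{The unconditional estimate}\label{besovsec}

In this section we prove Theorem \ref{besov}. Constants are absolute unless a dependence is shown. Set
\[
 U=e^{t\Delta}u_0,\qquad W=u-U,\qquad Z=\curl W,\qquad d_j(t)=\|P_jZ(t)\|_1 .
\]
Duhamel's formula and the Cauchy--Schwarz inequality bound each block:
\begin{equation}\label{crude}
 d_j(t)\le C\int_0^t2^je^{-c_04^j(t-s)}\|u\|_2\|\nabla u\|_2\,ds\le CE .
\end{equation}
The task is to sum over $j$. We estimate $d_0$ more carefully and then rescale. Let
\[
 p=\tfrac{12}{7},\qquad\gamma=\tfrac{79}{40},\qquad G=\bigl(M|\nabla u|^p\bigr)^{1/p},\qquad h=u-S_{-4}u,\qquad\theta(y)=\jb y^{-4}.
\]
Since $p<2$, we have $\|G(s)\|_2\le C\|\nabla u(s)\|_2$. What matters about $\gamma$ is that $\gamma<2$.

\medskip
\texttt{the moving frame}

The field $S_{-4}u$ is divergence-free, continuous in $(x,t)$, and bounded together with all its spatial derivatives. Its flow $X(s,z)$, with $X(0,z)=z$, is therefore $C^1$ and preserves volume. For fixed $z$ put
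\[
 v(y,s)=u(X(s,z)+y,s)-\partial_sX(s,z),\qquad\tom=\curl v,\qquad\sigma(s)=G(X(s,z),s).
\]
For a Schwartz field $\phi$, the pairing $\jb{\tom,\phi}=\int v\cdot\curl\phi\,dy$ is defined at every time. Let $\phi$ depend on $s$ in a $C^1$ way, and test the equation with $(\curl\phi)(x-X(s,z),s)$. We find that $\jb{\tom,\phi}$ is locally absolutely continuous, and
\begin{equation}\label{frame}
 \frac{d}{ds}\jb{\tom,\phi}=\jb{\tom,(\partial_s+\Delta)\phi}+N(\phi),
\end{equation}
where
\[
 N(\phi)=\int(v\times\tom)\cdot\curl\phi\,dy=\int v\otimes v:\nabla\curl\phi\,dy .
\]
Let $\mathcal T$ be the set of Schwartz fields with $|\nabla^m\phi|\le\jb y^{-6}$ for $m=0,1,2$. Define the weak norm
\[
 A(s,z)=\sup_{\phi\in\mathcal T}|\jb{\tom(s),\phi}| .
\]
It is lower semicontinuous in $z$. It is continuous in $s$, since for every $\phi\in\mathcal T$ the right side of \eqref{frame} is bounded by $C(\|\nabla u(s)\|_2+E)$. Also, $A(0,z)\le CMu_0(z)$.

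\begin{lemma}\label{three}
At every time $s$ with $\nabla u(s)\in L^2$, the following hold.
\begin{enumerate}
\item[(a)] $A\le C\sigma$, and $|\jb{\tom,\Delta\phi}|\le C\sigma$ for $\phi\in\mathcal T$.
\item[(b)] If $A\le2$ and $\phi\in\mathcal T$, then $|N(\phi)|\le C(\sigma+\sigma^\gamma)$.
\item[(c)] If $\phi$ is a Schwartz field with $|\nabla^2\phi|\le\jb y^{-8}$ and $\hat\phi=0$ on $B(0,\frac12)$, then
\[
 |N(\phi)|\le C\bigl(\sigma\,\theta*|h|+\theta*|h|^2\bigr)(X(s,z),s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B_R=B(0,R)$. By definition, $\|\nabla v\|_{L^p(B_R)}\le CR^{7/4}\sigma$. Summing over dyadic annuli gives (a).

(b) By Poincar\'e's inequality, the mean of $|v-v_{B_1}|$ over $B_R$ is at most $CR\sigma$ for $R\ge1$. The integral of $v$ against the kernel of $S_{-4}$ vanishes, so $|v_{B_1}|\le C\sigma$. Another use of Poincar\'e's inequality gives $\|v\|_{L^p(B_R)}\le CR^{11/4}\sigma$ for $R\ge1$. Consequently,
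\[
 \|\jb y^{-2}\tom\|_p+\|\jb y^{-3}v\|_{W^{1,p}}\le C\sigma .
\]
Now $N(\phi)=\int\tom\cdot\Psi\,dy$, where $\Psi=\curl\phi\times v$ satisfies $\|\jb y^3\Psi\|_{W^{1,p}}\le C\sigma$. For $L\ge1$ let
\[
 \Psi'=\chi(\cdot/L)\Psi,\qquad\Psi''=L^3\eta(L\,\cdot)*\Psi' .
\]
The field $\Psi''$ is supported in $B_{3L}$, and its derivatives of order at most two are bounded by $CL^4\sigma$. So it belongs to $CL^{10}\sigma\,\mathcal T$.

The exponent dual to $p$ is $\frac{12}5$. Since $W^{1,p}\subset L^{12/5}$, we have $\|\jb y^2(\Psi-\Psi')\|_{12/5}\le CL^{-1}\sigma$. Next,
\[
 |\Psi'-\Psi''|\le C\bigl(|y|^{-2}\one_{B_{1/L}}\bigr)*|\nabla\Psi'|,
\]
and the kernel here has $L^{6/5}$-norm $CL^{-1/2}$. Young's inequality gives $\|\jb y^2(\Psi'-\Psi'')\|_{12/5}\le CL^{-1/2}\sigma$. Altogether,
\[
 |N(\phi)|\le CL^{10}\sigma A+CL^{-1/2}\sigma^2 .
\]
The choice $L=(1+\sigma)^{1/20}$ proves (b).

(c) Write $v=v'+h(X+\cdot)$, where $v'(y)=S_{-4}u(X+y)-S_{-4}u(X)$. The spectrum of $v'\otimes v'$ lies in the closed ball of radius $\frac14$, so this product contributes nothing to $N(\phi)$. Also, $|\nabla v'(y)|\le C\jb y^3M|\nabla u|(X)$, whence $|v'(y)|\le C\jb y^4\sigma$. The remaining three products give the stated bound.
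\end{proof}

\medskip
\texttt{the exceptional trajectories}

Fix $c_1>0$ so small that $Mu_0(z)\le c_1$ implies $A(0,z)\le1$, and that $A\ge1$ implies $\sigma\ge c_1$ in Lemma \ref{three}(a). Let $\eps\in(0,c_1]$, to be chosen later, and define
\[
 \mathcal E=\{z:\ A(s,z)>2\text{ for some }s\in[0,T)\}.
\]
Suppose that $z\in\mathcal E$ and $Mu_0(z)\le c_1$. By continuity, there is an interval $[s_1,s_2]$ on which $1\le A\le2$, with $A(s_1,z)=1$ and $A(s_2,z)=2$. By \eqref{frame} and Lemma \ref{three}(a),(b),
\[
 1\le C\int_{s_1}^{s_2}(\sigma+\sigma^\gamma)\,ds\le C\int_0^T\sigma^\gamma\one_{\{\sigma\ge\eps\}}\,ds .
\]
Integrating in $z$, and using that the flow preserves volume, we get
\begin{equation}\label{bad}
 |\mathcal E|\le|\{Mu_0>c_1\}|+C\int_0^T\!\!\int G^\gamma\one_{\{G\ge\eps\}}\,dx\,ds .
\end{equation}
On these trajectories we use only the kinetic energy:
\begin{equation}\label{badpart}
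 \int_{X(t,\mathcal E)}|P_0Z(t)|\,dx\le|\mathcal E|+C\|P_0W(t)\|_2^2 .
\end{equation}

\medskip
\texttt{the remaining trajectories}

Fix $t$, let $z\notin\mathcal E$, and put $F=P_0e^{t\Delta}\omega_0$. Apply \eqref{frame} to $\phi(y,s)=\Gamma_{t-s}(y)\mathbf e$, where $\mathbf e$ is a constant unit vector; then $(\partial_s+\Delta)\phi=0$. We estimate $N(\phi)$ by Lemma \ref{three}(b) when $\sigma\ge\eps$, and by Lemma \ref{three}(c) when $\sigma<\eps$. Split $h=h_W+h_U$ according to $u=W+U$. The result is
\begin{equation}\label{good}
 |P_0Z(X(t,z),t)|\le|F(X(t,z))-F(z)|+\int_0^te^{-c_0(t-s)}H(X(s,z),s)\,ds,
\end{equation}
where
\[
 H=C_\eps G^\gamma\one_{\{G\ge\eps\}}+C\bigl(\eps\,\theta*|h_W|+G\,\theta*|h_U|+\theta*|h|^2\bigr).
\]
We integrate \eqref{good} in $z$. Let $\mu(t)=\min(t,1/t)^{1/2}$. The first term on the right contributes at most
\[
 \int_0^t\!\!\int|S_{-4}u|\,|\nabla F|\,dx\,ds\le CEte^{-c_0t}\le CE\mu(t).
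\]
Since $\|h_U(s)\|_2\le e^{-c_0s}\|u_0\|_2$, the term containing $h_U$ contributes at most
\[
 Ce^{-c_0t}\|u_0\|_2\int_0^t\|\nabla u\|_2\,ds\le CE\mu(t).
\]
Finally, $\|h_W\|_1\le C\sum_{k\ge-3}2^{-k}d_k$. Together with \eqref{bad} and \eqref{badpart}, this bounds $d_0(t)$.

Apply that bound to the weak solution $2^{-j}u(2^{-j}x,4^{-j}t)$, and divide by $2^j$. We obtain
\begin{equation}\label{system}
 d_j(t)\le C_\eps\bigl(a_j+E\mu(4^jt)+e_j(t)\bigr)+C_*\eps\,(\mathcal Kd)_j(t),
\end{equation}
where $C_*$ does not depend on $\eps$, $e_j(t)=\|P_jW(t)\|_2^2$, and
\begin{align*}
 a_j&=4^j|\{Mu_0>c_12^j\}|+4^{j(2-\gamma)}\int_0^T\!\!\int G^\gamma\one_{\{G\ge\eps4^j\}}\,dx\,ds+4^j\int_0^T\|u-S_{j-4}u\|_2^2\,ds,\\
 (\mathcal Kf)_j(t)&=\int_0^t4^je^{-c_04^j(t-s)}\sum_{k\ge j-3}2^{j-k}f_k(s)\,ds .
\end{align*}

\medskip
\texttt{summation over the frequencies}

Each of the three terms of $a_j$ leads to a geometric series: the second because $\gamma<2$, and the third after Plancherel's theorem. Thus
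\[
 \sum_ja_j\le C\|Mu_0\|_2^2+C_\eps\int_0^T\|G\|_2^2\,ds+C\int_0^T\|\nabla u\|_2^2\,ds\le C_\eps E .
\]
We also have $\sum_je_j(t)\le CE$ for every $t$, and $\sum_j4^j\int_0^Te_j\,ds\le CE$.

For a family $f=(f_j(t))$ of nonnegative functions, let $\|f\|_*$ be the infimum of $b+\sum_jb_j$ over all nonnegative numbers $b,b_j$ such that $f_j(t)\le b_j+b\mu(4^jt)$ for all $j$ and $t$. Then $\sum_jf_j(t)\le C\|f\|_*$ for every $t$. We claim that
\begin{equation}\label{K}
 \|\mathcal Kf\|_*\le C\|f\|_*,\qquad\|\mathcal Ke\|_*\le CE .
\end{equation}
Indeed, the image of a time-independent family $(b_j)$ is at most $c_0^{-1}\sum_{k\ge j-3}2^{j-k}b_k$. The image of $(\mu(4^jt))$ is at most
\[
 C\int_0^{4^jt}e^{-c_0(4^jt-s)}s^{-1/2}\,ds\le C\mu(4^jt).
\]
Lastly, $(\mathcal Ke)_j(t)\le\sum_{k\ge j-3}8^{j-k}\,4^k\int_0^Te_k\,ds$. This proves \eqref{K}.

The positive operator $\mathcal K$ is also bounded for the supremum norm in $(j,t)$. Fix $\eps$ so small that $C_*\eps\mathcal K$ has norm at most $\frac12$ for both norms, and iterate \eqref{system}. By \eqref{crude}, the remainder $(C_*\eps\mathcal K)^nd$ tends to zero. It follows that $d\le Ce+f$ with $\|f\|_*\le CE$, and so $\sum_jd_j(t)\le CE$.

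Since $W(t)\in L^2$, we have $Z(t)=\sum_jP_jZ(t)$, and the first assertion of Theorem \ref{besov} follows. The second holds because the heat semigroup is uniformly bounded on $\dot B^0_{1,1}$ and on $\mathcal H^1$. \qed

\section{Sharpness}\label{sharpsec}

The examples are thin columnar vortices in which differential rotation winds up the axial velocity. Mixing of this kind is a known source of norm inflation (see Luo \cite{Lu}), and slowly modulated planar flows were used as approximate solutions by Chemin and Gallagher \cite{CG}. For earlier results on the generic failure of integrability properties of Leray solutions, see \cite{Lin}.

Let $\mathcal Y$ be the completion of the divergence-free fields in $C_c^\infty$ under the norm $\|u\|_2+\|\curl u\|_{L\log L}$. The second term is the Luxemburg norm for the function $s\log(e+s)$. The curl of any Schwartz field belongs to $\mathcal Y$.

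\begin{lemma}\label{column}
Let $\bar u\in C_c^\infty$ be divergence-free, and let $n\ge1$. There are a time $t_*<1/n$ and a solution $u\in C([0,t_*];H^\infty)$, with $u_0\in\mathcal Y$, such that
\[
 \|u_0-\bar u\|_{\mathcal Y}<\frac1n,\qquad\int_{B(0,R_0)}w(t_*)\log w(t_*)\,dx>n .
\]
If $\curl\bar u=\mathbf e_3$ on $B$, we can also arrange that $\omega\ne0$ in $B$ and $\int_B|\nabla\xi(t)|^2\,dx\le C(R_0)$ for all $t\le t_*$.
\end{lemma}

\begin{proof}
We choose a large $\tau$, then a small $\nu\le1/\tau$, and then a small $\rho$. Constants implicit in $O(\cdot)$ may depend on $\bar u$, $R_0$, $\tau$ and $\nu$, but not on $\rho$. We look for $u$ in the form
\[
 u(x,t)=\frac1{\nu\rho}\,v\Bigl(\frac x\rho,\frac t{\nu\rho^2}\Bigr),\qquad t_*=\nu\rho^2\tau ,
\]
where $v(y,s)$ solves the 3D NSE with viscosity $\nu$ for $0\le s\le\tau$. Write $y=(y',y_3)$, and let $\mathbb D$ be the closed unit disc of the $y'$-plane.

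\texttt{planar flows}

Fix a smooth radial function $\varpi_0(y')$ of integral zero that equals $e^{-\jb{y'}}$ outside $\mathbb D$. Fix a planar field $\Theta_0\in C_c^\infty$ such that $\vartheta_0=\dv\Theta_0$ equals $y_1$ on $\mathbb D$. Let $\varpi=e^{\nu s\Delta}\varpi_0$, and let $b$ be the circular flow with vorticity $\varpi$. Then $\partial_sb=\nu\Delta b$ and $b\cdot\nabla b=-\nabla\pi$, with $\pi=-\int_{|y'|}^\infty|b|^2\,dr/r$. Since $\int\varpi=0$, the functions $\varpi$, $b$, $\pi$ and all their derivatives are $O(e^{-|y'|})$.

For a parameter $\alpha\in[0,1]$, define $\vartheta$ and $\Theta$ by
\[
 \partial_s\vartheta+\alpha b\cdot\nabla\vartheta=\nu\Delta\vartheta,\quad\vartheta(0)=\vartheta_0,\qquad\Theta=\Theta_0+\int_0^s(\nu\nabla\vartheta-\alpha b\vartheta)\,ds' .
\]
Then $\dv\Theta=\vartheta$, and $(\alpha b,\alpha\vartheta)$ is an exact solution independent of $y_3$, with pressure $\alpha^2\pi$. Energy estimates with the weight $e^{2\jb{y'}}$ show that $\vartheta$, $\Theta$ and all their derivatives in $(y',s,\alpha)$ are $O(e^{-2|y'|})$, uniformly in $\nu$. They also show that, as $\nu\to0$, $\vartheta$ converges in $C^1$ to the inviscid solution, uniformly in $s$ and $\alpha$.

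In polar coordinates on $\mathbb D$, the inviscid solution is $r\cos(\varphi-\alpha s\lambda(r))$, where $\lambda$ is the angular velocity of $b(\cdot,0)$. Its gradient does not vanish on $\mathbb D$. Moreover, $\lambda$ is not constant there, because $\varpi_0$ changes sign. So for large $\tau$ and small $\nu$,
\begin{gather}
 |\nabla\vartheta|\ge c_\tau>0\ \text{ on }\mathbb D,\qquad\varpi\ge\tfrac12e^{-\jb{y'}}\ \text{ outside }\mathbb D,\label{lower}\\
 \int_{\mathbb D}|\nabla\vartheta(y',\tau)|\,dy'\ge c\tau\quad\text{if }\alpha=1,\label{growth}
\end{gather}
with $c$ independent of $\tau$. The bound on $\varpi$ follows from $|\varpi-\varpi_0|\le C\nu\tau e^{-|y'|}$.

\texttt{the three-dimensional solution}

Take $\beta\in C_c^\infty(-2,2)$ with $0\le\beta\le1$ and $\beta=1$ on $[-1,1]$. From now on let $\alpha$ depend on $x_3=\rho y_3$:
\[
 \alpha=(1-L)\,\beta\Bigl(\frac{x_3}L\Bigr)+L\,\beta\Bigl(\frac{x_3}{2R_0}\Bigr),\qquad L=\frac{\nu}{\sqrt\tau\,|\log\rho|}.
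\]
The field
\[
 V=\bigl(\alpha b-\partial_{y_3}(\alpha\Theta),\ \alpha\vartheta\bigr)+\nu\rho\,\bar u(\rho y)
\]
is divergence-free, and $V(0)$ is the curl of a Schwartz field. Let $\mathcal R=\partial_sV+V\cdot\nabla V-\nu\Delta V+\nabla(\alpha^2\pi)$. Every term of $\mathcal R$ that does not cancel contains $\bar u$ or a $y_3$-derivative of $\alpha$. Hence $\mathcal R$ is supported in a slab $|y_3|\le C/\rho$, and
\[
 |\nabla^k\mathcal R|=O(\rho/L)\,e^{-|y'|}+O(\rho^{3+k})\one_{\{|y|\le C/\rho\}} .
\]
With the weight $m=e^{-\jb{y'}}+\rho^2$, whose derivatives are all $O(m)$, this gives
\[
 \|\mathcal R\|_{H^5}+\|m^{-1}\curl\mathcal R\|_{H^2}=O(\rho^{1/3}).
\]
Let $v$ be the strong solution with $v(0)=V(0)$. Since $V$ is bounded in $W^{6,\infty}$, the quantity $Q=\|v-V\|_{H^5}$ satisfies $Q'\le O(1)(Q+Q^2)+O(\rho^{1/3})$. So, for small $\rho$, $v$ exists on $[0,\tau]$ and $Q=O(\rho^{1/3})$. The field $J=\curl(v-V)$ vanishes at $s=0$ and solves
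\[
 \partial_sJ+v\cdot\nabla J-J\cdot\nabla v-\nu\Delta J=\curl V\cdot\nabla(v-V)-(v-V)\cdot\nabla\curl V-\curl\mathcal R .
\]
Here $v$ is bounded in $W^{3,\infty}$, while $\curl V$ and its derivatives are $O(m)$. The $H^2$ energy estimate for $J/m$ gives $\|J/m\|_{H^2}=O(\rho^{1/3})$. The terms of $\curl V$ containing derivatives of $\alpha$ obey the same weighted bound. Thus $\tom=\curl v$ has the form
\begin{equation}\label{profile}
 \tom=\alpha\,(\partial_2\vartheta,-\partial_1\vartheta,\varpi)+\nu\rho^2(\curl\bar u)(\rho y)+m\,\mathbf r,\qquad\|\mathbf r\|_{\infty}+\|\mathbf r\|_{H^1}=O(\rho^{1/3}),
\end{equation}
uniformly on $[0,\tau]$.

\texttt{growth of the vorticity}

We have $\int\alpha\,dx_3\le C(R_0)L$, and $\|u_0-\bar u\|_2^2=O(L)$. For small $\rho$, the field $\omega_0-\curl\bar u$ is bounded by $\rho^{-3}$ and has $L^1$-norm at most $C(R_0)L/\nu$. Its $L\log L$ norm is therefore at most $C(R_0)\tau^{-1/2}$.

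On the cylinder $\{|x'|\le\rho,\ |x_3|\le L\}$ we have $\alpha=1$. There, \eqref{lower} and \eqref{profile} give $|\omega|\ge|\nabla\vartheta|/(2\nu\rho^2)\ge1/\rho$. By \eqref{growth},
\[
 \int_{B(0,R_0)}w(t_*)\log w(t_*)\,dx\ge c\tau\,\frac L\nu\,|\log\rho|=c\sqrt\tau .
\]
Taking $\tau$ large proves the first assertion.

\texttt{the direction}

Suppose that $\curl\bar u=\mathbf e_3$ on $B$, and let $\rho y\in B$. Put $m_0=\alpha e^{-\jb{y'}}+\nu\rho^2$, and note that $m_0\ge Lm$. By \eqref{lower} and \eqref{profile}, $|\tom|\ge c_\tau'm_0>0$ for small $\rho$. Let $\tom'$ be the horizontal part of $\tom$, and let $r_1=|\mathbf r|+|\nabla\mathbf r|$. Since $|\partial_{y_3}\alpha|\le\alpha$ for small $\rho$,
\[
 |\tom'|+|\nabla\tom'|\le C_\tau\alpha e^{-2|y'|}+Cmr_1,\qquad|\nabla\tom_3|\le Cm_0+Cmr_1 .
\]
It follows that
\[
 |\nabla_y\xi|\le C\frac{|\nabla\tom'|}{|\tom|}+C\frac{|\tom'|\,|\nabla\tom_3|}{|\tom|^2}\le C_\tau\bigl(e^{-|y'|}+L^{-1}r_1\bigr).
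\]
For $|x_3|\ge2L$ we have $\alpha=L$. Both $\alpha\tau$ and $\nu\tau$ are then as small as we wish, so $\vartheta$ is close to $\vartheta_0$ in $C^2$ with the weight $e^{2\jb{y'}}$. In this range the constants above are independent of $\tau$. Hence
\[
 \int_B|\nabla_x\xi|^2\,dx=\rho\int_{B/\rho}|\nabla_y\xi|^2\,dy\le CR_0+O(L)+O(\rho^{5/3}L^{-2}),
\]
and the last two terms tend to zero with $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For (ii), apply Lemma \ref{column} to a fixed $\bar u$ that equals $\frac12\mathbf e_3\times x$ on $B$.

For (i), consider the data in $\mathcal Y$ for which there is a time $t\in(0,1/n)$ such that every corresponding Leray solution satisfies $\int_{B(0,R_0)}w(t)\log w(t)\,dx>n$. Let $\mathcal U_n$ be the interior of this set. Let $u$ be a solution from Lemma \ref{column}. By weak--strong stability, every Leray solution $\tilde u$ satisfies
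\[
 \|\tilde u(t_*)-u(t_*)\|_2\le\|\tilde u_0-u_0\|_2\,\exp\int_0^{t_*}\|\nabla u\|_\infty\,dt .
\]
The integrand $w\log w$ is convex and superlinear in $\omega$, so its integral over $B(0,R_0)$ is lower semicontinuous under $L^2$-convergence of the velocity. Therefore $u_0\in\mathcal U_n$. The sets $\mathcal U_n$ decrease with $n$ and $\bar u$ is arbitrary, so each of them is dense in $\mathcal Y$. By Baire's theorem their intersection is nonempty, and any element of it has the property stated in (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} Z. Bradshaw and Z. Gruji\'c, \emph{A spatially localized $L\log L$ estimate on the vorticity in the 3D NSE}, Indiana Univ. Math. J. 64 (2015), 433--440; arXiv:1309.2519.

\bibitem{CG} J.-Y. Chemin and I. Gallagher, \emph{Large, global solutions to the Navier--Stokes equations, slowly varying in one direction}, Trans. Amer. Math. Soc. 362 (2010), 2859--2873.

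\bibitem{CV} K. Choi and A. Vasseur, \emph{Estimates on fractional higher derivatives of weak solutions for the Navier--Stokes equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 899--945.

\bibitem{CR} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem{Co} P. Constantin, \emph{Navier--Stokes equations and area of interfaces}, Comm. Math. Phys. 129 (1990), 241--266.

\bibitem{CF} P. Constantin and C. Fefferman, \emph{Direction of vorticity and the problem of global regularity for the Navier--Stokes equations}, Indiana Univ. Math. J. 42 (1993), 775--789.

\bibitem{DFGX} Y. Do, A. Farhat, Z. Gruji\'c and L. Xu, \emph{Oscillations and integrability of the vorticity in the 3D NS flows}, arXiv:1801.09040.

\bibitem{FJW} M. Frazier, B. Jawerth and G. Weiss, \emph{Littlewood--Paley Theory and the Study of Function Spaces}, CBMS Regional Conf. Ser. Math. 79, Amer. Math. Soc., 1991.

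\bibitem{Gr} Z. Gruji\'c, \emph{Logarithmic depletion of vortex stretching and singularity evasion in the 3D Navier--Stokes equations}, arXiv:2607.08866.

\bibitem{He} I. Herbst, \emph{Weak solutions to the Navier--Stokes equations}, arXiv:2209.06189.

\bibitem{IV} T. Iwaniec and A. Verde, \emph{On the operator $\mathcal L(f)=f\log|f|$}, J. Funct. Anal. 169 (1999), 391--420.

\bibitem{Ja} S. Janson, \emph{On functions with conditions on the mean oscillation}, Ark. Mat. 14 (1976), 189--196.

\bibitem{LRT} Z. Lei, X. Ren and G. Tian, \emph{A geometric characterization of potential Navier--Stokes singularities}, arXiv:2501.08976.

\bibitem{Lin} S. Lindberg, \emph{On the integrability properties of Leray--Hopf solutions of the Navier--Stokes equations on $\R^3$}, arXiv:2412.13066.

\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1}, Oxford Univ. Press, 1996.

\bibitem{Lu} X. Luo, \emph{Sharp norm inflation for 3D Navier--Stokes equations in supercritical spaces}, arXiv:2504.08288.

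\bibitem{St} E. M. Stein, \emph{Note on the class $L\log L$}, Studia Math. 32 (1969), 305--310.

\bibitem{Va} A. Vasseur, \emph{Higher derivatives estimate for the 3D Navier--Stokes equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 1189--1204.

\bibitem{VY} A. Vasseur and J. Yang, \emph{Second derivatives estimate of suitable solutions to the 3D Navier--Stokes equations}, Arch. Ration. Mech. Anal. 241 (2021), 683--727.

\bibitem{Ya} J. Yang, \emph{Vorticity interior trace estimates and higher derivative estimates via blow-up method}, arXiv:2308.09350.

\end{thebibliography}

\end{document}
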